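# Polylogarithmic Space Data Structures for Finite Groups with Quasi-polylogarithmic Query-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Kumar, Sharma and Thakkar showed that a group of order $n$ can be stored in $O(n)$ words with constant-time multiplication. This is optimal when the user names the group elements. When the data structure names them, the information theoretic bound is only $\Theta(\log^3 n)$ bits.

We show that every finite group can be stored in $O(\log^3 n)$ bits, with labels of $O(\log n)$ bits, so that a multiplication query takes time $\exp(O((\log\log n)^2))$. The query-time is polylogarithmic if the group has a subnormal series with boundedly many abelian or semisimple factors. In particular, every finite group has multiplication circuits of size quasi-polynomial in the length of a label. Bounds of this kind were known for solvable groups.

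The main step is to multiply in an arbitrary extension by a group of Lie type, including a Ree group, without computing discrete logarithms. The proof uses the Classification of Finite Simple Groups (CFSG).

## 1 Introduction

How little can we store about a finite group and still multiply quickly? The Cayley table of a group of order $n$ has $n^2$ entries. Das, Sharma and Vaidyanathan [6] reduced the space to $O(n^{1+\delta})$ words for constant query-time. Das, Kumar, Sharma and Thakkar [5] reached $O(n)$ words, matching a lower bound of Farzan and Munro [10].

That lower bound counts the ways of naming the elements, and says little about the group itself. Farzan and Munro therefore let the data structure choose the labels, and they treated abelian groups in this model. For general groups the obstruction that remains is the number of isomorphism types, which is $2^{\Theta(\log^3 n)}$ in the worst case [15, 24]. So $O(\log^3 n)$ bits identify any group, but a counting argument gives no useful way to multiply. We show that this optimal space suffices for fast queries.

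Call a group a *layer* if it is a direct product of an abelian group and nonabelian simple groups. Let $\ell(G)$ be the least length of a subnormal series of $G$ whose factors are layers. For a solvable group this is the derived length.

**Theorem 1.** *There is a deterministic algorithm with the following property. Every finite group $G$ of order $n$ has an injective labelling by strings of $O(\log n)$ bits, and a description of $O(\log^3 n)$ bits, from which the algorithm computes products and inverses in time*
$$(\log n)^{O(\ell(G))}\le \exp\big(O((\log\log n)^2)\big)$$
*and polylogarithmic working space. The bound $O(\log^3 n)$ is optimal.*

**Corollary 2.** *Every group of order $n$ has an encoding by $O(\log n)$ bits in which multiplication and inversion have Boolean circuits of size $\exp(O((\log\log n)^2))$. The size is polynomial in $\log n$ on every class of groups with bounded $\ell$.*

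We first prove three extension theorems, which pass from a normal subgroup to a larger group at a polynomial loss in query-time. They reduce the problem to extensions by a group of Lie type, where two difficulties arise.

The first is the torus. The usual presentations write a diagonal element as a power of a generator, and finding the exponent is a discrete logarithm problem. We move all composition factors over large fields to the bottom of the group, where they lie above a $p$-group. There we recover the required powers by coprime action.

The second is the groups of rank one. Their standard presentations have a relation for every unipotent element. We can store only a few of these, and must derive any other one during the query. We derive a positive fraction of them algebraically, and the rest by a quasirandomness argument.

*Related work*: For solvable groups, quasi-polynomial multiplication is known from the work of Höfling [16] and of Newman and Niemeyer [23]. Our Theorem 10 is a form of their result and is not new. Recording an extension by the values of relators is classical. It underlies the short presentations of Babai, Goodman, Kantor, Luks and Pálfy [2] and the hybrid groups of Dietrich and Hulpke [8]. Deriving rank one relations from each other goes back to Suzuki [26], and to Hulpke and Seress [18] for unitary groups. A short presentation for the Ree groups has been announced by Hulpke, Kassabov, Seress and Wilson; see [14]. We do not use it, and we claim no priority for the existence of one. What we need is stronger than a short presentation, namely derivations that can be *found* quickly.

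*Remark*: Theorem 1 gives up constant query-time, and we make no claim about preprocessing time. We also do not obtain polylogarithmic query-time for all groups. That remains open even for $2$-groups, and is closely related to a question in [23].

## 2 Preliminary

We write $x^y=y^{-1}xy$, and groups act on the right. The solvable radical of $X$ is $\operatorname{Rad}(X)$, and its largest normal $p$-subgroup is $O_p(X)$.

**Model of computation:** We use the word-RAM. All our time bounds also hold for bit operations. We fix the group $G$ of Theorem 1 and put $m=\max(2,\lceil\log_2 n\rceil)$. Every auxiliary group will have order $O(mn)$. *Polynomial* means at most $m^{c}$ for an absolute constant $c$.

A finite field is stored with a generator of its multiplicative group. Square and cube roots can then be found in deterministic polynomial time [1]. The same holds for roots of polynomials in characteristic $3$ [3].

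**Definition 3.** A *data structure* for a group $X$ consists of an injective labelling, a list of generators and some stored data. It supports three operations: multiplying, inverting, and *spelling* an element as a word in the generators.

**Definition 4.** Let $N\lhd X$, and let $N$ have a data structure. We say that $X$ is *efficient over* $N$ if it has a data structure with these properties.

1. A label is a pair $(a,\nu)$, where $\nu\in N$ and $a$ names a coset with $O(\log|X/N|)$ bits. It denotes $\hat a\nu$ for a fixed lift $\hat a$. The trivial coset lifts to $1$.
2. There are $O(\log|X/N|)$ new generators. A spelling is a word of polynomial length in these, followed by a spelling in $N$.
3. The additional stored data has $O(m^2\log|X/N|)$ bits.
4. Each operation takes polynomial time and polynomially many operations of $N$.

All our data structures are built from the trivial group by such steps. So labels have $O(m)$ bits and there are $O(m)$ generators. Spellings have polynomial length, with an exponent independent of the number of steps.

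We use two observations throughout.

- A homomorphism can be evaluated by spelling, once the images of the generators are stored. This takes $O(m^2)$ bits.
- If we can multiply and invert, then for item 2 it is enough to spell the coset. We evaluate that word and correct it by an element of $N$.

A labelling of a $p$-group is *polycyclic* if, for some subnormal series with factors of order $p$, the label of an element reveals its depth in the series and its image in the corresponding factor. The standard algorithms for polycyclic groups [17, Ch. 8] then take polynomially many group operations. In particular, we can spell an element of a subgroup in generators of that subgroup, compute the lower exponent-$p$ central series, and find coordinates in its factors.

**Definition 5.** A *collector* for a group $Q$ consists of a presentation with $O(\log|Q|)$ generators and $O(\log^2|Q|)$ relators, labels of $O(\log|Q|)$ bits, and a normal word $w(a)$ for each $a\in Q$, with $w(1)$ empty. It includes a polynomial time algorithm that computes $w(a)$ and, for a generator or inverse generator $y$, the label of $ay$. The algorithm also transforms $w(a)y$ into $w(ay)$ by inserting and deleting relators, their inverses and cancelling pairs.

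**Lemma 6.** *Abelian groups, alternating groups and groups of bounded order have collectors. So do irreducible finite Weyl groups, with their Coxeter presentations and reduced normal words.*

*Proof.* Bounded order is trivial. For an abelian group, take the elements $g^{2^j}$, where $g$ runs over a basis of elements of prime power order, and add exponents in binary.

In a Weyl group of type $A$, $B$ or $D$ and rank $r$, write $w=w_1\cdots w_r$ using minimal coset representatives along the standard chain of parabolic subgroups. Multiplying $w_r$ on the right by a generator either gives another representative, or the generator passes through $w_r$ as a generator of the next subgroup. This takes $O(r)$ Coxeter relations, and we continue with $w_{r-1}$.

For an alternating group, use the collector of the symmetric group, with Coxeter generators $t_i$. Put $y_i=t_1t_i$, and rewrite even words two letters at a time by $t_it_j=y_i^{-1}y_j$. Each Coxeter relator gives two relators in the $y_i$, according to the parity of its position. ∎

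## 3 Extension Theorems

In this section $N\lhd X$, and $N$ has a data structure.

**Theorem 7.** *If $X/N$ has a collector, then $X$ is efficient over $N$.*

*Proof.* Lift the generators, and let $\hat a$ be the value of $w(a)$ on the lifts. Store the action on $N$ of each lift and its inverse, and the value in $N$ of each relator.

To multiply $\hat a\nu$ by a lifted generator $\hat y$, write the product as $\hat a\hat y\,\nu^{\hat y}$ and run the collector on $w(a)y$. Each step produces a known element of $N$. Move it to the right end by conjugating it through the remaining letters. General products and inverses are computed letter by letter. ∎

To multiply in $X$, this proof only needs to multiply in $N$ and to apply the lifted generators to $N$. We use this once in Section 5.

**Theorem 8.** *Suppose that every element of $X/N$ is uniquely a product $v_1\cdots v_r$ with $v_j\in V_j$, where the subgroup $V_i$ normalizes $V_j$ for $i<j$. If the preimage $X_j$ of each $V_j$ is efficient over $N$, then so is $X$.*

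*Proof.* Write elements as $\hat a_1\cdots\hat a_r\nu$. For each new generator $y$ of $X_i$, store the action of $y^{\pm1}$ on the generators of $N$ and on the new generators of each $X_j$ with $j>i$. This takes $O(m\log|X/N|)$ labels in all. We have
$$\hat a_1\cdots\hat a_r\nu\cdot y=\hat a_1\cdots\hat a_{i-1}\,(\hat a_iy)\,\hat a_{i+1}^{\,y}\cdots\hat a_r^{\,y}\,\nu^y ,$$
and the $j$th factor on the right is a computable element of $X_j$. Going from left to right, split off the $N$-part of each factor and absorb it into the next one. Again we proceed letter by letter. ∎

**Theorem 9.** *Let $K$ be efficient over $N_0$. Let $\pi:K\to X$ be a homomorphism with $\pi(N_0)\le N$ that induces a surjection $K/N_0\to X/N\ne1$ with kernel of order $O(m)$. Assume $\log|K/N_0|=O(\log|X/N|)$. Then $X$ is efficient over $N$, if operations of $N_0$ are counted as operations of $N$.*

*Proof.* Store lifts $z\in K$ of the elements of the kernel, and their images $\pi(z)\in N$. Store also $\pi|_{N_0}$ and the action on $N$ of the new generators of $K$. Name each coset of $N$ by the least label $a$ of a preimage in $K/N_0$, taking the trivial label to be least. Use $\pi(\hat a)$ as its lift. Then
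$$\pi(\hat a)\nu\cdot\pi(\hat b)\nu'=\pi(\hat a\hat b)\,\nu^{\pi(\hat b)}\nu'.$$
We compute $\nu^{\pi(\hat b)}$ by spelling $\hat b$. By trying all $z$, we write $\hat a\hat b=\hat c z\nu_0$ with $c$ least and $\nu_0\in N_0$. Inverses are similar, and spellings come from $K$. ∎

## 4 Compact Data Structures for Finite Groups

### 4.1 Solvable Finite Groups

**Theorem 10** (cf. [16, 23]). *A solvable subgroup $X\le G$ of derived length $d$ has a data structure with $O(m^2\log|X|)$ stored bits and query-time $m^{O(d)}$. If $X$ is a $p$-group, the labelling is polycyclic.*

*Proof.* Apply Theorem 7 along the derived series. In a $p$-group, the base $p$ digits of the exponents give the depth and the leading coordinate. ∎

### 4.2 The General Case

For a simple group $T$ of Lie type, let $\tilde T$ be its simply connected version. Its centre has order $O(m)$. We use the field parameter $q$ as in $\mathrm{SU}_3(q)$, $\mathrm{Sz}(q)$ and ${}^2G_2(q)$.

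Put $q_0=\max(C_0,m^2+1)$ for a sufficiently large absolute constant $C_0$, and call $T$ *large* if $q>q_0$. Every perfect central extension of a large group $T$ is a quotient of $\tilde T$ [12, §6.1]. The following key lemma is proved in Section 5.

**Lemma 11.** *Let $X/N\cong\tilde T$ have characteristic $p$, and let $N$ have a data structure. Suppose that*

*(a) $q\le q_0$, or*

*(b) $N$ is a $p$-group with a polycyclic labelling.*

*Then $X$ is efficient over $N$.*

We need two facts about the structure of $G$. Note that $\ell$ is subadditive in extensions, and does not increase on passing to a normal subgroup or a quotient.

**Lemma 12.** *$\ell(G)=O(\log m)$.*

*Proof.* A subdirect product of layers is a layer, and so is a subnormal subgroup of a layer. Hence a subdirect product $X$ of groups $X_i$ has $\ell(X)\le\max_i\ell(X_i)$. To see this, intersect $X$ with the products of the terms of their series.

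Let $f(k)$ be the maximum of $\ell$ over permutation groups of degree at most $k$. Suppose $\log_2|X|\le x$, with $x\ge2$. The radical of $X$ has derived length at most $3\log_2x+9$ by [11]. The quotient permutes the at most $x$ simple factors of its socle. The kernel of this action, modulo the socle, has derived length at most $3$ by CFSG. Thus
$$\ell(X)\le 3\log_2x+13+f(x).\tag{1}$$

We show $f(k)\le C\log_2k$ by induction. An intransitive group is a subdirect product of groups of smaller degree. In a transitive group with minimal blocks of size $b>1$, the kernel on the blocks is a subdirect product of normal subgroups of primitive groups of degree $b$. The quotient has degree $k/b$. So it suffices to show $\ell\le C\log_2b$ for primitive groups of degree $b$.

This is clear for bounded $b$ and for groups containing $A_b$. Any other primitive group has order less than $50b^{\sqrt b}$ by [22], hence at most $2^{b^{0.6}}$ for large $b$. Then (1) and induction give $\ell\le(1.8+0.6C)\log_2b+13$, which suffices for large $C$. Finally, apply (1) to $G$. ∎

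**Lemma 13.** *There is $L\trianglelefteq G$ such that $G/L$ has no large composition factor, and $L/R$ is a direct product of large simple groups $T_i$, where $R=\operatorname{Rad}(L)$. If $T_i$ has characteristic $p$, there is a subgroup $O_p(R)\le S_i\le L$ that maps onto $T_i$, with $S_i/O_p(R)$ quasisimple.*

*Proof.* We first note that a large group $T$ of characteristic $p$ is not a section of $\mathrm{GL}_d(p')$ for a prime $p'\ne p$ and $d\le m$. Suppose it is. By the theorem of Feit and Tits [9, 20], one of the following holds.

- $T$ has a nontrivial projective representation of degree at most $d$ in characteristic $p'$. Then $d\ge(q-1)/2$ by Landazuri and Seitz [21].
- $p=2$ and $T\le\mathrm{Sp}_{2a}(2)$ with $2^a\le d$. Since $T$ has an element of order $q-1$, we get $q-1<d^2$.

Both contradict $q>q_0$. In particular, $T$ is not a section of the symmetric group of degree $m$.

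Let $L_p$ be the smallest normal subgroup such that $G/L_p$ has no large composition factor of characteristic $p$. It is perfect. By the previous paragraph, it centralizes every abelian chief factor of $G$ of order prime to $p$. It also induces inner automorphisms on every nonabelian chief factor, because outer automorphism groups of simple groups are solvable.

Put $\bar L=L_p/O_p(L_p)$. Its Fitting subgroup $F$ has order prime to $p$. So $\bar L$ stabilizes a normal series of $F$, and being perfect it centralizes $F$. Let $E$ be the product of the components of $\bar L$. Since $\bar L$ induces inner automorphisms on $E/Z(E)$, we have $\bar L=E\,C_{\bar L}(E)$. The group $C_{\bar L}(E)$ centralizes the generalized Fitting subgroup $EF$, so it is abelian. Hence $\bar L=E$. By the minimality of $L_p$, every component is large of characteristic $p$.

Take $L=\prod_pL_p$. Then $L/R$ is a product of normal subgroups that are direct products of large simple groups, and $O_p(L_p)\le O_p(R)$. Take $S_i$ to be the product of $O_p(R)$ and the preimage of the appropriate component. ∎

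*Proof of Theorem 1.* Take $L$ and $R$ from Lemma 13. The group $R$ and its subgroups $O_p(R)$ have derived length at most $\ell(G)$. Give each of them a data structure by Theorem 10.

For each $T_i$, form the fibre product $K$ of $S_i$ and $\tilde T_i$ over $S_i/O_p(R)$. It is an extension of $O_p(R)$ by $\tilde T_i$, so Lemma 11(b) applies to it. By Theorem 9, the preimage of $T_i$ in $L$ is efficient over $R$. By Theorem 8, so is $L$.

Now climb from $L$ to $G$ through at most $2\ell(G)$ steps $N\lhd X$, where $X/N$ is abelian or a direct product of nonabelian simple groups that are not large. Theorem 7 handles the abelian steps. In the other steps, Theorem 8 lets us assume that $X/N=T$ is simple. By CFSG, $T$ is alternating, of bounded order, or of the form $\tilde T/Z(\tilde T)$. Theorem 7 handles the first two cases. In the third, apply Lemma 11(a) to the fibre product of $X$ and $\tilde T$ over $T$, and then Theorem 9.

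There are $O(\ell(G))$ levels of recursion. Each multiplies the query-time by a polynomial and adds polynomial working space. A factor $Q$ contributes $O(m^2\log|Q|)$ stored bits, so the total is $O(m^3)$. Lemma 12 gives the second time bound.

For the lower bound, the description and the labels of $m$ generators determine $G$ up to isomorphism. There are $2^{\Omega(m^3)}$ groups of order $2^m$ [15]. ∎

Corollary 2 follows by fixing the description and simulating the algorithm by a circuit.

## 5 Proof of Lemma 11

We use the following standard facts [12, Ch. 2; 25]. The group $\tilde T$ has a split $BN$-pair with Borel subgroup $B=HU$ and Weyl group $W$ of rank $r$. Let $U_i$ be the root subgroup of the $i$th simple root, and let $U^i$ be the product of the other positive root subgroups.

- We have $U=U_i\ltimes U^i$, and the representative $s_i$ of the $i$th reflection normalizes $D_i=HU^i$.
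- The group $Y_i=\langle U_i,U_i^{s_i}\rangle$ is $\mathrm{SL}_2$, $\mathrm{SU}_3$, a Suzuki group or a Ree group. We choose $s_i\in Y_i$.
- $H$ is the direct product of the groups $H_i=H\cap Y_i$. Here $H_i\cong F_i^*$ for a field $F_i$ of order $q$, $q^2$ or $q^3$.
- Fix a reduced word $i_1\cdots i_k$ for $w\in W$. Every element of $BwB$ is uniquely $b\,s_{i_1}u_1\cdots s_{i_k}u_k$, with $b\in B$ and $u_j\in U_{i_j}$.

Boldface letters denote preimages in $X$. The next lemma replaces discrete logarithms.

**Lemma 14.** *The following can be done with polynomially many operations and $O(m^2)$ stored bits.*

*(i) Let $N$ be a normal $p$-subgroup, with a polycyclic labelling, of a group in which we can multiply and invert. Let $y$ be a fixed element of order prime to $p$. Given any element of $y^jN$, compute $y^j$.*

*(ii) Let $P$ be a $p$-group with a polycyclic labelling. Let $F$ be a field of characteristic $p$ with $F^*=\langle\gamma\rangle$, and let $\alpha\in\operatorname{Aut}(P)$ be fixed, with $\alpha^{|F^*|}=1$. Given $a=\gamma^j$, but not $j$, evaluate $\alpha^j$.*

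*Proof.* Suppose first that $N$ in (i) is elementary abelian, and let $y'\in y^jN$ be given. The condition that $y'\zeta$ commute with $y$ is an affine system in $\zeta\in N$, and it has a solution. For any solution, $y'\zeta=y^j\zeta_0$ with $\zeta_0\in C_N(y)$. Raise this to an exponent that is $0$ modulo $p$ and $1$ modulo the order of $y$. The result is $y^j$. In general, repeat this along the lower exponent-$p$ central series of $N$.

For (ii), let $P=P_1>P_2>\cdots$ be that series of $P$. On $P/P_2$, the map $\alpha$ is diagonalizable over $F$. Store integers $e_i$ such that its eigenvalues are the $\gamma^{e_i}$. On this quotient $\alpha^j=\varphi(\alpha)$, where $\varphi$ is the interpolating polynomial with $\varphi(\gamma^{e_i})=a^{e_i}$.

Suppose $\alpha^j$ is known on $P/P_k$, with $k\ge2$. Lift the images of a minimal generating set arbitrarily to $P/P_{k+1}$. The subgroup $P_k/P_{k+1}$ is central, has exponent $p$ and lies in the Frattini subgroup. So the lifted images define an automorphism in $\alpha^j\mathcal Z$, where
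$$\mathcal Z\cong\operatorname{Hom}(P/P_2,\,P_k/P_{k+1})$$
is an elementary abelian normal subgroup of $\operatorname{Aut}(P/P_{k+1})$. The first paragraph now recovers $\alpha^j$ on $P/P_{k+1}$. ∎

**Step 1: the group $\mathbf U$.** Let $V_j$ be the product of the positive root subgroups whose roots involve the $j$th simple root and no later one. Then $U=V_1\cdots V_r$, and $V_i$ normalizes $V_j$ for $i<j$. Each $V_j$ is the unipotent radical of a maximal parabolic subgroup of a Levi subgroup, so its nilpotency class is absolutely bounded.

By Theorems 7 and 8, $\mathbf U$ is efficient over $N$. The labelling of $U$ is polycyclic, and in case (b) so is that of $\mathbf U$.

We can lift an element of $U_i$, given in field coordinates, by spelling it in generators of $U_i$. Conversely, we can evaluate the homomorphism $\mathbf U\to U_i$.

**Step 2: the group $\mathbf B$.** Let $\gamma_i$ generate $F_i^*$, and let $x_i\in\mathbf H$ lift the corresponding generator of $H_i$. Write elements of $\mathbf B$ as $x_1^{j_1}\cdots x_r^{j_r}u$ with $u\in\mathbf U$. Label the first part by the field elements $\gamma_i^{j_i}$.

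In case (a), we find the $j_i$ by exhaustive search and multiply by Theorem 7.

In case (b), choose the $x_i$ in a complement $\hat H$ to $N$ in $\mathbf H$, which exists by the Schur–Zassenhaus theorem. Then $\mathbf B=\hat H\ltimes\mathbf U$, and we multiply by Lemma 14(ii).

In both cases, we can factor an element of $\mathbf B$, in either order, into a lift of an element of $U_i$ and an element of $\mathbf D_i$.

**Step 3: the reflections.** Choose lifts $\hat s_i$. In case (b), choose them to normalize $\hat H$, by the Frattini argument. We claim that we can conjugate $\mathbf D_i$ by $\hat s_i^{\pm1}$.

On $\mathbf U^i$, spell the element in generators of that subgroup and use stored images. On $x_k^j$ in case (a), take a power of the stored image of $x_k$. In case (b), the action on $\hat H$ is given by homomorphisms $F_k^*\to F_l^*$. These are power maps, and we store their exponents.

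Let $\hat w$ be the product of the $\hat s_i$ along the normal word of $w$. Store the values in $\mathbf H$ of the Coxeter relators. By Lemma 6 and the remark after Theorem 7, we can compute $c\in\mathbf H$ with $\hat w\hat s_i=c\,\widehat{ws_i}$.

**Step 4: rank one.** The following lemma is proved in the Appendix.

**Lemma 15.** *With $O(m\log q)$ stored bits for each $i$, and polynomially many of the operations above, we can do the following. Given a lift $\hat u$ of $u\in U_i\setminus\{1\}$, find $b',b''$ in the preimage of $H_iU_i$ with $\hat s_i\hat u\hat s_i=b'\hat s_ib''$.*

**Step 5: multiplication.** Keep an element in the form $b\hat wb'$ with $b,b'\in\mathbf B$. Right multiplication by $\mathbf B$ is immediate. To multiply by $\hat s_i$, write $b'=\hat uc$ with $u\in U_i$ and $c\in\mathbf D_i$. Then
$$b\hat wb'\hat s_i=b\,\hat w\hat u\hat s_i\,c^{\hat s_i}.$$

Suppose $ws_i$ is longer than $w$. Conjugate $\hat u$ through the letters of $\hat w$, from right to left. Its root stays positive throughout. So it lies in $\mathbf D_k$ whenever it meets $\hat s_k$, and Step 3 applies. We obtain $\hat w\hat u\hat w^{-1}\in\mathbf B$, and Step 3 also rewrites $\hat w\hat s_i$.

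Otherwise, write $\hat w=c_0\hat w'\hat s_i$ with $c_0\in\mathbf H$ and $w'$ shorter than $w$. If $u=1$, then $\hat s_i\hat u\hat s_i\in\mathbf H$. If $u\ne1$, apply Lemma 15 to $\hat s_i\hat u\hat s_i$. In either case, move the resulting left factor through $\hat w'$ as before.

To obtain a unique label from $b\hat wb'$, sweep from right to left using $\hat s_i\,c\hat u=(\hat s_ic\hat s_i^{-1})\,\hat s_i\hat u$, with a fixed lift $\hat u$ of each $u\in U_i$. This reaches the Bruhat normal form, and we move the $N$-part to the right end. Products and inverses reduce to polynomially many of these operations.

**Step 6: spelling.** The generators are those of $\mathbf U$, the $\hat s_i$, the $x_i$, and in case (a) the powers $x_i^{2^k}$. It remains to spell an element of $H_i$ in case (b).

For $1\ne u\in U_i$, define $h(u)\in H_i$ by $s_ius_i\in U_i\,h(u)\,s_iU_i$. This equation expresses $h(u)$ as a short word in $s_i$ and elements of $U_i$.

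If $Y_i\ne\mathrm{SU}_3$, then $s_i$ inverts $H_i$, so $h(u^k)=h(u)k^2$ for $k\in H_i$. Thus a square root lets us spell any square, and one factor $x_i$ handles the nonsquares.

If $Y_i=\mathrm{SU}_3$, use the notation of Appendix A.3. Then $h(u(a,b))=h(\lambda)$, where $\bar\lambda$ is a fixed nonzero multiple of $1/b$. Every $b\ne0$ occurs, and $a$ is found from $a\bar a=-b-\bar b$.

Step 1 stores $O(m^2\log|U|)$ bits. The other steps store $O(m^2)$ bits for each simple root. This proves Lemma 11. ∎

## Appendix: Proof of Lemma 15

We drop the index $i$. So $Y$ has rank one, field parameter $q$ and Borel subgroup $B=HU$. If $q$ is bounded we store every relation, so assume that $q$ exceeds a suitable constant.

The group $Y$ acts $2$-transitively on $\Omega=\{\infty\}\cup U$. Here $U$ acts by right multiplication, and we write $0$ for the point given by its identity. The element $s$ swaps $\infty$ and $0$, and induces a permutation $\omega$ of $U^\#=U\setminus\{0\}$.

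### A.1 Relations as Triangles

Call an equation $\hat s\hat u\hat s=b'\hat sb''$ the *relation at* $u$. Say that $u$ is *known* once we have this relation. We can move elements of $\mathbf H$ across $\hat s$. So the choice of $\hat u$ is immaterial, and the relation at $u$ gives the relation at $u^h$ for any given $h\in H$.

A word $b_0\hat sb_1\cdots\hat sb_k$ with $b_j\in\mathbf B$ traces the walk
$$\infty,\quad \infty\cdot\hat sb_k,\quad \infty\cdot\hat sb_{k-1}\hat sb_k,\quad\dots$$
in the complete graph on $\Omega$. If an interior letter $b_j$ lies in $\mathbf H$, the walk backtracks there, and we can cancel two letters $\hat s$. If $b_j\in\mathbf H\hat u$ with $u\ne0$, the walk passes through a translate of $(0,\infty,u)$. The relation at $u$ then replaces two sides of this triangle by the third. Read backwards, it replaces one side by the other two. Neither move changes the value of the word in $X$.

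Cyclic shifts and inversion of a relation give the relations for the other orderings of its triangle. So we may speak of known unordered triangles, up to translation by $Y$. In particular, $u^{-1}$ and $\omega(u)$ are known if $u$ is. Sweeping a walk across faces gives the following rule.

> If all faces but one of a tetrahedron or an octahedron are known, then the last face is known after $O(1)$ moves.

For the tetrahedron $\{\infty,0,u,v\}$, this says:

> **(T)** If $u\ne v$ are known, then $uv^{-1}$ is known if and only if $\omega(u)\omega(v)^{-1}$ is known.

**Lemma 16.** *There is an absolute $\delta_0>0$ and an $H$-invariant set of at least $\delta_0|U|$ elements of $U^\#$ with the following property. From $O(m)$ stored bits, with polynomially many operations, we can recognize its members and compute their relations.*

We prove Lemma 16 in A.2–A.4. First we deduce Lemma 15 from it.

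Call a triangle *good* if one of its orderings is a translate of $(\infty,0,u)$ with $u$ in this set. For $x\in\Omega$, let $\Gamma_x$ be the graph on $\Omega\setminus\{x\}$ that joins $y$ and $z$ when $\{x,y,z\}$ is good. It is regular of degree $\delta|U|$, where $\delta\ge\delta_0$ does not depend on $x$.

We bound the eigenvalues of $\Gamma_\infty$ by the multiplicity argument of [13]. An eigenspace orthogonal to the constants is a $B$-module with no nonzero $U$-fixed vector. The group $U$ has a central series whose factors are fields of order at least $q$. On each factor, $H$ acts through a subgroup of index at most $3$ in the multiplicative group. In an irreducible constituent, the lowest factor that acts nontrivially contributes a whole $H$-orbit of nontrivial characters. So the eigenspace has dimension at least $(q-1)/3$. The squares of the eigenvalues sum to $\delta|U|^2$. Hence every nontrivial eigenvalue is $O(|U|/\sqrt q)$.

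Now fix any triangle $(x_1,x_2,x_3)$. Count the triples $(y_1,y_2,y_3)$ for which all six triangles
$$\{x_j,x_k,y_i\},\qquad\{x_i,y_j,y_k\}\qquad(\{i,j,k\}=\{1,2,3\})$$
are good. The first three conditions restrict each $y_i$ to a set of size $\delta|U|$. The other three ask for one edge in each of three quasirandom graphs of density $\delta$. By the counting lemma [19, §10.5], there are $(\delta^6+o(1))|U|^3$ such triples, uniformly in the triangle.

So a random list of $O(\log q)$ triples contains, with positive probability, a suitable triple for every triangle $(\infty,0,u)$. Store such a list, with the relations of its triples. Given $u$, search the list for a suitable triple. Seven faces of the octahedron on the $x_i$ and $y_i$ are then known, so we obtain the relation at $u$. This proves Lemma 15.

### A.2 Linear Groups and Suzuki Groups

For $\mathrm{SL}_2(q)$, store the relation at $1\in U=\mathbb F_q$. Its $H$-orbit is the set of nonzero squares, and a square root gives the conjugating element.

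For $\mathrm{Sz}(q)$, let $\theta$ be the field automorphism whose square is $x\mapsto x^2$. By [7, §7.7], we may take $U=\mathbb F_q^2$ with
$$(a,b)(a',b')=(a+a',\,b+b'+aa'^\theta),\qquad \omega(a,b)=\frac{(b,a)}{ab+a^{\theta+2}+b^\theta},$$
and $H$ acts by $(a,b)\mapsto(\lambda a,\lambda^{\theta+1}b)$.

Store the relation at $(0,1)$. Then all nontrivial elements $(0,b)$ are known, and so are their images $(a,0)$ under $\omega$. By (T), so is
$$(a,0)(c,0)^{-1}=(a+c,\,(a+c)c^\theta)$$
for distinct nonzero $a,c$. These are all but $O(q)$ elements of $U$, and we can read off $a$ and $c$.

### A.3 Unitary Groups

Use the form $x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$ on $\mathbb F_{q^2}^3$, and put
$$u(a,b)=\begin{pmatrix}1&a&b\\0&1&-\bar a\\0&0&1\end{pmatrix}\quad(b+\bar b+a\bar a=0),\qquad h(\lambda)=\operatorname{diag}(\lambda,\bar\lambda/\lambda,1/\bar\lambda).$$
Conjugation by $h(\lambda)$ sends $(a,b)$ to $(\lambda^{q-2}a,\ b/\lambda\bar\lambda)$. We have $\gcd(q-2,q^2-1)\le3$. So an $H$-orbit with $a\ne0$ has at least $(q^2-1)/3$ elements, and it is determined by $b/a\bar a$ and the class of $a$ modulo $(q-2)$th powers. A conjugating element is found with at most a cube root.

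The nontrivial elements with $a=0$ form one orbit, and we store one relation for it. The conjugating element solves a norm equation $\lambda\bar\lambda=c$. This takes a square root, after dividing $c$ by the norm of the field generator if necessary.

Let $M$ be the stabilizer of $\langle e_2\rangle$. It is generated by $s$, $H$ and the elements with $a=0$. So we can now multiply in $\mathbf M$, writing its elements as $b$ or $b\hat sb'$.

For $\mu\bar\mu=1$, the element $z_\mu=h(\mu)=\operatorname{diag}(\mu,\mu^{-2},\mu)$ is central in $M$. Fix $g\in Y$ with $e_2g\perp e_2$. Then $z_\mu^g\in M$. We have $g\notin B$, so $g=b_1sb_2$ with $b_1\in H\,u(a_0,b_0)$ and $b_2\in B$. Here $a_0\ne0$, since otherwise $e_2g$ would be a multiple of $e_2b_2$, which is not orthogonal to $e_2$. Matrix multiplication gives
$$z_\mu^{b_1}=z_\mu u_\mu,\qquad u_\mu=u\big((1-\mu^{-3})a_0,\ (\mu^{-3}-1)a_0\bar a_0\big).$$
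For $\mu^3\ne1$, the invariant $b/a\bar a$ of $u_\mu$ equals $1/(\mu^3-1)$.

Let $\mu_0$ generate the group of elements of norm one. Let $x$ be the lift of $z_{\mu_0}$ from Step 2, and put $\hat g=\hat b_1\hat s\hat b_2$. Store $y=x^{\hat g}\in\mathbf M$.

Given $\mu=\mu_0^j$, we can compute both $x^j$ and $y^j$. In case (a), we find $j$ by search. In case (b), $x^j\in\hat H$ is read off from $\mu$, and $y^j$ is obtained from any lift of $z_\mu^g$ by Lemma 14(i). The identity
$$\hat s^{-1}\,(x^j)^{\hat b_1}\,\hat s=\hat b_2\,y^j\,\hat b_2^{-1}$$
has at most one letter $\hat s$ on the right. So it gives the relation at $u_\mu$.

The elements $u_\mu$ meet at least $(q+1)/3-1$ orbits, which cover a fraction $1/9-o(1)$ of $U$. Given $u$, we find the candidates for $\mu$ from $b/a\bar a$ by a cube root.

### A.4 Ree Groups

Let $q=3^{2k+1}$ and $x^\theta=x^{3^{k+1}}$, so that $x^{\theta^2}=x^3$. We use Tits' description, as given in [4]. The group $U$ is $\mathbb F_q^3$ with
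$$(a,b,c)(x,y,z)=(a+x,\ b+y+ax^\theta,\ c+z+ay-bx-ax^{\theta+1}).$$
The torus acts by $(a,b,c)^{[\lambda]}=(\lambda a,\lambda^{\theta+1}b,\lambda^{\theta+2}c)$ for $\lambda\in\mathbb F_q^*$. The map $\omega$ is the involution $\omega(a,b,c)=-(A_1,A_2,c)/\mathcal N$, where
$$\begin{aligned}
A_1&=a^\theta b^\theta-c^\theta+ab^2+bc-a^{2\theta+3},\qquad A_2=a^2b-ac+b^\theta-a^{\theta+3},\\
\mathcal N&=c^2+\Delta,\qquad \Delta=-ac^\theta+a^{\theta+1}b^\theta-a^{\theta+3}b-a^2b^2+b^{\theta+1}-a^{2\theta+4}.
\end{aligned}$$
It satisfies $\omega(u^{[\lambda]})=\omega(u)^{[1/\lambda]}$.

A *$\theta$-rational function* is a rational function over $\mathbb F_3$ in some variables and their $\theta$-images, regarded as independent indeterminates. A fixed nonzero $\theta$-polynomial becomes a nonzero polynomial of degree $O(\sqrt q)$ over $\mathbb F_q$ when $q$ is large. So it vanishes at a fraction $O(q^{-1/2})$ of the points. In particular, $\omega^2=1$ is an identity of $\theta$-rational functions. Its third coordinate gives $\mathcal N(\omega(u))=1/\mathcal N(u)$. Hence $\omega$ preserves the equation $\Delta=0$.

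**A surface of known elements.** Store the relation at $(0,0,1)$. Since $(\theta+2)(2-\theta)=1$, all nontrivial elements $(0,0,c)$ are then known. So are their images under $\omega$, which are the elements $\psi(a)=(a,0,-a^{\theta+2})$ with $a\ne0$. Rule (T) shows that for every $x$ and every $d\neq0$ we know
$$\xi(x,d)=\psi(x+d)\psi(x)^{-1}=\big(d,\ -dx^\theta,\ x^{\theta+2}-(x+d)^{\theta+2}\big).$$
Substitution gives $\Delta(\xi(x,d))=0$. For $a\ne0$, the equation $\Delta=0$ determines $c$ from $a$ and $b$. So the $\xi(x,d)$ are exactly the elements with $a\ne0$ and $\Delta=0$. This set is closed under inversion. It has only about $q^2$ elements, so we need one more round.

**Products that stay on the surface.** Let $d+e=1$, $d=r^\theta$ and $t=y+e-x$. The product $\xi(x,d)\xi(y,e)$ has the same first two coordinates as $\xi(y-rt,1)$. Put
$$G_d(x)=(x+d)^{\theta+2}-x^{\theta+2}=d^\theta x^2+2dx^{\theta+1}+2d^{\theta+1}x+d^2x^\theta+d^{\theta+2}.$$
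The difference of the third coordinates is
$$-G_d(y+e-t)-G_e(y)-de\,t^\theta+G_1(y-rt).$$
On expanding, this equals $-tE$, where
$$E=(r^\theta-r)y^\theta+(r^3-r)y+(r-1)(r^\theta t^\theta+r^2t)+1-r-e^{\theta+1}.\tag{2}$$

The solutions of $E=0$ have a $\theta$-rational parametrization. Put
$$r=r_1^\theta,\qquad \mu=\frac{(r_1-1)r_1^\theta}{r_1^\theta-r_1},\qquad z=y+\mu t .$$
Then $E=(r^\theta-r)z^\theta+(r^3-r)z+\kappa t+1-r-e^{\theta+1}$, where $\kappa=(r-1)r^2-(r^3-r)\mu$. One checks that
$$(r^\theta-r)\kappa^\theta=-d^2(d-1)^2(r+1).$$
So, when $r^\theta\ne r$, the equation $E=0$ determines $t$, $y$ and $x$ from $(r_1,z)$.

For such a solution, put $u=\xi(x,d)$ and $v=\xi(y,e)$. Then $u$, $v$ and $uv$ are all known. By (T), so is
$$w=(w_1,w_2,w_3)=\omega(v^{-1})\,\omega(u)^{-1}.$$
Put $\Phi_1=w_2/w_1^{\theta+1}$ and $\Phi_2=\Delta(w)/w_1^{2\theta+4}$. These two invariants identify the $H$-orbits having nonzero first coordinate with the points of $\mathbb F_q^2$.

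**Lemma 17.** *As $\theta$-rational functions of $(r_1,z)$, the functions $\Phi_1,\Phi_1^\theta,\Phi_2,\Phi_2^\theta$ are algebraically independent over $\mathbb F_3$.*

*Proof.* It suffices to find one point, over some field with such an automorphism $\theta$, at which they are defined and take independent values.

Let $\Bbbk$ be the perfect closure of $\mathbb F_3(\eta,\eta')$, with $\eta^\theta=\eta'$ and $\eta'^\theta=\eta^3$. Work in the field of Hahn series over $\Bbbk$ in $\varepsilon$ with real exponents, with $(\varepsilon^a)^\theta=\varepsilon^{\sqrt3a}$. Let $\mathfrak m$ be the maximal ideal of its valuation ring. All congruences below are modulo $\mathfrak m$.

If $1-r\in\mathfrak m\setminus\{0\}$, $y\in\mathfrak m$ and $t$ is integral, then $e=(1-r)^\theta$, and (2) gives
$$E/(1-r)\equiv1-t-t^\theta.\tag{3}$$
We also note that $\xi(1,1)=(1,-1,-1)$ has norm $1$, and that $\omega(1,-1,-1)=(-1,-1,1)$.

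Put $v_0=\omega(\xi(\eta,1))^{-1}$. Its first coordinate is nonzero, as we see by setting $\eta=\eta'=1$. So $v_0=\xi(y_0,e_0)$ with $y_0,e_0\in\Bbbk$ and $e_0\ne0$. Take
$$r=1-\varepsilon,\qquad e=\varepsilon^\theta,\qquad\lambda=e/e_0,\qquad v=v_0^{[\lambda]}=\xi(\lambda y_0,e).$$
With $y=\lambda y_0$ and $t=-1+\tau$, the equation $E=0$ becomes $\tau=-\tau^\theta+c_0+c_1\tau+c_2\tau^\theta$, where $c_0,c_1,c_2\in\mathfrak m$. Iteration from $\tau=0$ converges to a solution $\tau\in\mathfrak m$. Since $r^\theta\ne r$, this solution comes from a parameter pair $(r_1,z)$.

Now $x\equiv d\equiv1$. So $u\equiv(1,-1,-1)$ and $\omega(u)\equiv(-1,-1,1)$. Hence $\omega(u)^{-1}=\xi(y_1,e_1)$, with $y_1$ integral and $e_1$ a unit. It follows that
$$w^{[\lambda]}=\xi(\eta,1)\,\xi(\lambda y_1,\lambda e_1)\equiv\xi(\eta,1).$$
Thus $\Phi_1\equiv-\eta'$ and $\Phi_2\in\mathfrak m$.

Rescale this last product by the unit $(1+\lambda e_1)^{-1}$, and apply (2) and (3) to it. Its value of $t$ is congruent to $-\eta$. Its value of $E/(1-r)$ is congruent to $1+\eta+\eta'$. Both are nonzero, so the product does not satisfy $\Delta=0$. That is, $\Phi_2\ne0$.

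The residues of $\Phi_1$ and $\Phi_1^\theta$ are algebraically independent. The valuations of $\Phi_2$ and $\Phi_2^\theta$ are positive with ratio $\sqrt3$, so they are linearly independent over $\mathbb Q$. Therefore the four values are algebraically independent. ∎

The field of $\theta$-rational functions of $(r_1,z)$ has transcendence degree $4$. By Lemma 17, each of $r_1$ and $z$ satisfies a fixed nonzero polynomial equation with coefficients in $\mathbb F_3[\Phi_1,\Phi_1^\theta,\Phi_2,\Phi_2^\theta]$. These equations do not depend on $q$.

Discard the $O(q^{3/2})$ pairs $(r_1,z)\in\mathbb F_q^2$ at which a leading coefficient or a denominator of the construction vanishes. On the remaining pairs, $(\Phi_1,\Phi_2)$ has fibres of bounded size. So its image covers a positive fraction of the $H$-orbits, and hence of $U$.

Given an element of $U$ with nonzero first coordinate, compute its two invariants and find the boundedly many candidates for $(r_1,z)$ by root finding. For each candidate, compute $w$ and compare invariants. If they agree, rule (T) gives the relation at $w$, and the ratio of the first coordinates gives the conjugating element of $H$. This completes the proof of Lemma 16. ∎
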